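\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Orb}{\mathcal{O}}

\begin{document}

\title[Left-orderability and twisting]{Left-orderable Dehn surgery and the fractional Dehn twist coefficient of a fibered knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a hyperbolic fibered knot of genus $g$ in the $3$-sphere with fractional Dehn twist coefficient $1/d>0$. We show that $p/q$-surgery on $K$ has left-orderable fundamental group if $2g-1$ lies strictly between $d$ and $p/q$, and $p-(2g-1)q$ is prime to $d-(2g-1)$. We deduce that the coefficient is at most $1/(2g-1)$ when $K$ is a positive knot or an $L$-space knot of tunnel number one. Every exceptional slope of such a knot is at least $2g-3$.
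\end{abstract}

\maketitle

\section{Introduction}

A non-trivial group is \textit{left-orderable\/} if it has a total ordering preserved by left multiplication. Boyer, Gordon and Watson \cite{BGW} conjecture that an irreducible rational homology $3$-sphere has left-orderable fundamental group exactly when it is not an $L$-space. For a knot $K$ in $S^3$, write $K(r)$ for the result of $r$-surgery, and say that the slope $r$ is \textit{left-orderable\/} if $\pi_1(K(r))$ is. If $K$ is non-trivial of genus $g$ and has a positive $L$-space surgery, then $K$ is called an \textit{$L$-space knot}, and $K(r)$ is an $L$-space precisely for $r\ge 2g-1$ \cite{OS}. So the conjecture predicts that $2g-1$ is the only finite positive slope at which left-orderability can break down for a hyperbolic knot.

Hakamata and Teragaito \cite{HT} found intervals of left-orderable slopes for genus one $2$-bridge knots, by lifting $SL_2(\R)$-representations and following the image of the longitude. Culler and Dunfield \cite{CD} developed this method for other knots. For fibered knots, Roberts \cite{Ro} constructed taut foliations for all slopes in $(-\infty,1)$ or in $(-1,\infty)$, and Hu \cite{Hu} studied when the Euler class of such a foliation vanishes, so that it yields an ordering. Zung \cite{Zu} and Zhao \cite{Zh} obtained long intervals of left-orderable slopes when the invariant foliations of the monodromy are orientable. Nie \cite{Nie} constructed taut foliations below $2g-1$ for positive braid closures.

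In this paper we reach the slope $2g-1$ with no assumption on the orientability of the invariant foliations. We also show that the side from which it is reached is decided by the twisting of the monodromy.

Let $K$ be a hyperbolic fibered knot of genus $g$, and let $c(K)$ be the fractional Dehn twist coefficient of its monodromy. By \cite{Ga,GO} (see also \cite{KR}), either $c(K)=0$, or $c(K)=1/d$ for an integer $d$ with $2\le |d|\le 4g-2$. Mirroring changes the sign of $c(K)$. Throughout the paper we put
\[
e=2g-1.
\]

\begin{theorem}\label{thm:main}
Let $K$ be a hyperbolic fibered knot in $S^3$ with $c(K)=1/d>0$. Let $r=p/q$ be in lowest terms with $q>0$. Then $r$ is left-orderable in each of the following cases.
\begin{itemize}
\item[(1)] $d>e$, $r<e$ and $\gcd(p-eq,\,d-e)=1$.
\item[(2)] $d<e$, $r>e$ and $\gcd(p-eq,\,d-e)=1$.
\item[(3)] $r<d-e$ and $\gcd(p-dq,\,e)=1$.
\end{itemize}
\end{theorem}

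Thus, if $d\ne 2g-1$, the left-orderable slopes are dense in one of the two half-lines bounded by $2g-1$, and they fill that half-line when $|d-e|=1$. This ties together the two halves of the conjecture for an $L$-space knot with $d\ne 2g-1$. If its large surgeries are not left-orderable, then case (2) is ruled out, and so a dense set of slopes below $2g-1$ is left-orderable.

Case (2) also turns obstructions to orderability into information about the monodromy.

\begin{theorem}\label{thm:twist}
Let $K$ be a hyperbolic fibered knot of genus $g$ in $S^3$. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $K$ has a diagram with at most two negative crossings.
\item[(b)] $K$ is an $L$-space knot of tunnel number one.
\item[(c)] No sufficiently large integer is a left-orderable slope of $K$.
\end{itemize}
Then
\[
0\le c(K)\le \frac{1}{2g-1}.
\]
\end{theorem}

The bound valid for all fibered knots in $S^3$ is $|c(K)|\le 1/2$. By (c), the conjecture of \cite{BGW} implies the inequality of Theorem \ref{thm:twist} for every hyperbolic $L$-space knot.

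\begin{corollary}\label{cor}
Let $K$ be a hyperbolic knot of genus $g$ which is either a fibered positive knot or an $L$-space knot of tunnel number one.
\begin{itemize}
\item[(1)] $c(K)=1/d$ with $2g-1\le d\le 4g-2$.
\item[(2)] $K(r)$ is hyperbolic for every rational $r<2g-3$. In particular, $K(0)$ is hyperbolic if $g\ge 2$.
\item[(3)] Unless $d=2g-1$, the left-orderable slopes are dense in $(-\infty,2g-1)$.
\end{itemize}
\end{corollary}

These results fall short of the conjecture in two ways. The method says nothing about non-fibered knots or about knots with $c(K)=0$, and it needs the coprimality conditions in Theorem \ref{thm:main}, which the conjecture predicts to be unnecessary. We also do not decide which knots in $S^3$ have $d<e$; case (2) is used here to show that certain knots do not.

The starting point of the proof is an idea of Boyer, Gordon and Hu \cite{BGH}. They change the cyclic order of the sectors at a singular orbit of a pseudo-Anosov flow to get new actions on the circle, a process they call recalibration. We compute the effect of this change on the longitude, and choose it so that the filling slope acts trivially on a linearly ordered set. The ordering is given by an explicit counting function, in the style of Dicks and \v{S}uni\'c \cite{DS}. As in \cite{CD,HT}, we use the freedom of changing a lift by a homomorphism from the knot group to $\Z$. Theorem \ref{thm:twist} relies in addition on results of Clay, Lu and Staruch \cite{CLS} and of Li \cite{Li}.

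\section{Knot groups and orbit spaces}\label{sec:orbit}

Until Section \ref{sec:proof}, $K$ is a hyperbolic fibered knot with $c(K)=1/d>0$. Let $E$ be its exterior, $F$ a fiber and $G=\pi_1(E)$. Let $P=\langle\mu,\lambda\rangle$ be a peripheral subgroup, generated by a meridian and a longitude.

Consider the suspension flow of the pseudo-Anosov monodromy on $E$. Its degeneracy locus on $\partial E$ meets $\mu$ at most once, since otherwise $S^3$ would contain an essential lamination \cite{GO}. So the locus is a single curve, in the class
\[
\delta=\mu^d\lambda,
\]
and the monodromy has $d$ stable prongs at $\partial F$.

Fix coprime integers $p,q$ with $q\ne 0$ such that
\[
m=dq-p\ge 2.
\]
Here $q$ is allowed to be negative. Put $\alpha=\mu^p\lambda^q$, $Y=K(p/q)$ and $\Gamma=\pi_1(Y)$. By Fried's construction \cite{Fr}, the flow induces a pseudo-Anosov flow on $Y$ in which the core of the filling is a closed orbit with $m$ prongs. The manifold $Y$ is irreducible \cite{GO}.

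Let $\Orb$ be the space of orbits of the flow lifted to the universal cover of $Y$. Let $X\subset\Orb$ be the set of lifts of the core. We use the following standard facts \cite{Bo,Fe,FM}. A singular leaf is understood to include all of its prongs.

\begin{itemize}
\item[(O1)] $\Orb$ is a plane. The group $\Gamma$ acts on it preserving the orientation and the stable and unstable singular foliations. Leaves are properly embedded, and a stable leaf meets an unstable leaf in at most one point.
\item[(O2)] $X$ is closed and discrete. At each $v\in X$ there are $m$ stable prongs, alternating with $m$ unstable prongs. Distinct points of $X$ lie on distinct stable leaves and on distinct unstable leaves.
\item[(O3)] $\Orb$ has a $\Gamma$-equivariant compactification to a closed disk $D=\Orb\cup S$, where $S$ is a circle. Every half-leaf converges to a point of $S$, and the prongs at a point have distinct endpoints. Each point of $S$ is an endpoint of at most countably many stable leaves.
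\end{itemize}

The stable prongs at $v\in X$ divide $\Orb$ into $m$ open regions, which we call the \textit{sectors\/} at $v$. Their endpoints divide $S$ into $m$ corresponding arcs.

Identify the interior of $E$ with the complement of the core, and let $\widetilde E$ be its universal cover. Projection along the flow gives a map $\pi\colon\widetilde E\to\Orb\setminus X$, which is equivariant with respect to $G\to\Gamma$. Let $v_0\in X$ be the point corresponding to $P$. We orient $\Orb$ so that $\lambda$ runs counterclockwise about $v_0$.

\section{Winding numbers}\label{sec:wind}

For $v\in X$, choose an angular coordinate $\Orb\setminus\{v\}\to\R/m\Z$ which increases counterclockwise and is integral exactly on the stable prongs at $v$. Its composition with $\pi$ lifts to a continuous function $a_v\colon\widetilde E\to\R$. For points $y,y'\in\widetilde E$ whose projections lie on no stable leaf through $X$, set
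\[
N_v(y,y')=\lfloor a_v(y')\rfloor-\lfloor a_v(y)\rfloor .
\]
This is the signed number of times that the projection of a path from $y$ to $y'$ crosses the stable prongs at $v$. It is additive, and $N_{hv}(hy,hy')=N_v(y,y')$ for $h\in G$.

The element $\lambda$ advances the sector number $\lfloor a_{v_0}\rfloor$ by $d$, and $\delta$ preserves it. Hence $\mu$ advances it by $-1$, and $\alpha$ by $dq-p=m$. A path from $y$ to $\alpha y$ projects to a loop which is freely homotopic in $\Orb\setminus X$ to a small counterclockwise circle about $v_0$. Thus
\begin{equation}\label{eq:alpha}
N_{v_0}(y,\alpha y)=m,\qquad N_v(y,\alpha y)=0\quad (v\ne v_0).
\end{equation}

\begin{lemma}\label{lem:finite}
Suppose $m\ge 3$. For given $y$ and $y'$, there are only finitely many $v\in X$ with $|N_v(y,y')|\ge 2$.
\end{lemma}

\begin{proof}
Project a path from $y$ to $y'$ to a path $\gamma$ in $\Orb$ which avoids the singular points. Cover $\gamma$ by finitely many rectangles $B_i$ which are products for the two foliations and are disjoint from $X$. Let $\tau_i$ be an unstable side of $B_i$. Every stable leaf that meets $B_i$ meets $\tau_i$.

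If $|N_v(y,y')|\ge 2$, then $\gamma$ meets two different stable prongs at $v$. So one prong meets some $\tau_i$ and another meets some $\tau_k$. By (O1), $\tau_i$ and $\tau_k$ lie on different unstable leaves, and hence are disjoint. It is enough to show that a given pair $(i,k)$ arises from at most two points $v$.

Suppose that it arises from $v_1,v_2,v_3$. The stable leaves of these points contain three disjoint arcs from $\tau_i$ to $\tau_k$, passing through $v_1,v_2,v_3$ respectively. They meet $\tau_i\cup\tau_k$ only in their endpoints. Collapsing $\tau_i$ and $\tau_k$ to points turns these arcs into a theta-curve in the plane. So one of the arcs, say the one through $v_2$, has a bounded complementary region on each side.

Since $m\ge 3$, there is a third stable prong at $v_2$, and it enters one of these two regions. It cannot cross any of the three arcs. By (O1), it cannot meet $\tau_i$ or $\tau_k$. This is impossible, because a prong is unbounded.
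\end{proof}

\begin{lemma}\label{lem:tripod}
Given three points of $\Orb$, there is at most one $v\in X$ at which they lie in three different sectors.
\end{lemma}

\begin{proof}
Suppose that they lie in different sectors at $v$, and let $v'\ne v$. The stable leaf of $v'$ is contained in one sector at $v$. The complement of that sector is connected and misses the leaf of $v'$, so it lies in a single sector at $v'$. It contains at least two of the three points.
\end{proof}

\section{Longitudes}\label{sec:longi}

Identify $S$ with $\R/\Z$, preserving the orientation. Since $H^2(G;\Z)=0$, the action of $G$ on $S$ lifts to an action on $\R$ which commutes with integer translations. Any two lifts differ by a homomorphism $G\to\Z$. For a given lift, let $\ell_0(h)$ denote the translation number of $h\in G$. The restriction of $\ell_0$ to $P$ is a homomorphism.

\begin{proposition}\label{prop:longi}
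For each integer $j$, there is a lift with
\[
\ell_0(\mu)=j-\frac1m,\qquad \ell_0(\lambda)=\frac dm-e.
\]
For this lift, $\alpha$ acts as the translation by $pj+1-eq$, and $\ell_0(\delta)=dj-e$.
\end{proposition}

\begin{proof}
The element $\mu$ moves each of the $m$ endpoints of the stable prongs at $v_0$ to the preceding one. Hence $\ell_0(\mu)\equiv-1/m$ modulo $1$. As $\mu$ generates $H_1(G)$, we can choose the lift so that $\ell_0(\mu)=j-1/m$.

We compute $\ell_0(\lambda)$ by the Poincar\'e--Hopf theorem. Regard $F$ as a fiber from which a small neighborhood of the core has been removed, and let $\widetilde F\subset\widetilde E$ be a lift. The flat $\R$-bundle defined by the lifted action has a section, so there is a continuous $G$-equivariant map $s\colon\widetilde E\to\R$. Let $\bar s$ be its projection to $S$.

The maps $\pi$ and $\bar s$ define disjoint sections of the flat disk bundle $(\widetilde F\times D)/\pi_1(F)$ over $F$. The restriction of $\pi$ to $\widetilde F$ is a local homeomorphism, and we use it to orient $F$. It identifies a neighborhood of the first section with a neighborhood of the zero section of $TF$. In each fiber, $D\setminus\{\pi(y)\}$ has the homotopy type of a small circle about $\pi(y)$. Therefore $\bar s$ determines a nowhere vanishing vector field $V$ on $F$, up to homotopy.

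Over $\partial F$ there is a further section of the disk bundle, given by the constant map to $v_0$ on the boundary line stabilized by $\lambda$. It corresponds in the same way to the vector field $W$ which points toward the puncture. Indeed, a short radial arc from $\partial F$ to the core lies in a disk transverse to the flow, so it projects to an embedded arc from $\pi(y)$ to $v_0$.

Close up $F$ with a disk. On this disk $V$ has index $2-2g$, and $W$ has index $1$. Since $\lambda$ runs counterclockwise about the puncture, $V$ makes $1-2g=-e$ turns relative to $W$ along $\lambda$.

We now count these turns in $D$. Identify $D$ with the unit disk so that $v_0$ is the origin and its stable prongs are equally spaced radii. Measure angles in full turns, and let $y$ run along the boundary line from $y_0$ to $\lambda^ky_0$.

The direction from $\pi(y)$ to $\bar s(y)$ stays within a quarter turn of the direction from the origin to $\bar s(y)$. So it turns by $k\ell_0(\lambda)+O(1)$. The point $\pi(y)$ passes $kd$ of the $m$ prongs, so the direction from $\pi(y)$ to $v_0$ turns by $kd/m+O(1)$. Hence
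\[
-ek=k\ell_0(\lambda)-\frac{kd}{m}+O(1),
\]
which gives $\ell_0(\lambda)=d/m-e$.

Finally, $\alpha$ acts trivially on $S$, so it acts on $\R$ as the translation by
\[
\ell_0(\alpha)=pj+\frac{dq-p}{m}-eq=pj+1-eq.
\]
Also $\ell_0(\delta)=d\,\ell_0(\mu)+\ell_0(\lambda)=dj-e$.
\end{proof}

\section{Orderings}\label{sec:order}

\begin{proposition}\label{prop:order}
Suppose that there is an integer $j$ such that $w=eq-pj$ satisfies
\[
0<w<m,\qquad \gcd(w,m)=1.
\]
Then $\Gamma$ acts non-trivially on a linearly ordered set by order-preserving bijections, and $\Gamma$ is left-orderable. If moreover $dj\ne e$, then $\mu$ moves every point of this set strictly up, or every point strictly down.
\end{proposition}

The rest of this section is devoted to the proof. We use the lift given by Proposition \ref{prop:longi} for this value of $j$.

Choose a point $x\ne v_0$ on an unstable prong at $v_0$, and an endpoint $z\in S$ of the stable leaf through $x$. By (O1) and (O3), all but countably many choices of $x$ have two properties: this leaf misses $X$, and $z$ is not an endpoint of a stable prong at any point of $X$. We make such a choice. Then, for each $h\in G$ and $v\in X$, the point $hz$ lies in the open arc of $S$ corresponding to the sector at $v$ which contains $hx$. Choose lifts $\tilde x\in\widetilde E$ of $x$ and $\tilde z\in\R$ of $z$.

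For $t\in\R$, put
\[
\beta(t)=\tfrac12\bigl(\lfloor t\rfloor+\lceil t\rceil\bigr).
\]
This is an odd function. It takes integer values on $\Z$, and values in $\Z+\frac12$ elsewhere. Let $o(t_1,t_2,t_3)\in\{0,\pm1\}$ be the cyclic orientation of the images of $t_1,t_2,t_3$ in $\R/\Z$; it is $0$ when two of the images coincide. Then
\begin{equation}\label{eq:beta}
\beta(t_2-t_1)+\beta(t_3-t_2)+\beta(t_1-t_3)=\tfrac12\,o(t_1,t_2,t_3).
\end{equation}
To see this, note that both sides are unchanged when any $t_i$ is shifted by an integer, and check the case $t_i\in[0,1)$.

For $N\in\Z$, put
\[
u(N)=\beta(wN/m)-\beta(N/m).
\]
Since $\gcd(w,m)=1$, the numbers $wN/m$ and $N/m$ are both integral or both non-integral. So $u$ is an odd function with integer values. Since $0<w<m$, we have
\[
u(0)=u(\pm1)=0,\qquad u(m)=w-1.
\]

For $h,h'\in G$, define
\begin{equation}\label{eq:psi}
\Psi(h,h')=\beta(h'\tilde z-h\tilde z)+\sum_{v\in X}u\bigl(N_v(h\tilde x,h'\tilde x)\bigr).
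\end{equation}
If $m\ge 3$, the sum is finite by Lemma \ref{lem:finite}. If $m=2$, then $w=1$ and $u=0$. The function $\Psi$ is antisymmetric, and is invariant under left multiplication of both arguments. Its values lie in $\frac12\Z$, and
\begin{equation}\label{eq:int}
\Psi(h,h')\in\Z\quad\text{if and only if}\quad hz=h'z.
\end{equation}

\begin{lemma}\label{lem:defect}
For $h_1,h_2,h_3\in G$, the sum
\[
\Psi(h_1,h_2)+\Psi(h_2,h_3)+\Psi(h_3,h_1)
\]
is $\pm\frac12$ if the points $h_iz$ are distinct, and is $0$ otherwise.
\end{lemma}

\begin{proof}
By (\ref{eq:beta}), the first term of (\ref{eq:psi}) contributes $\frac12 o_0$ to the sum, where $o_0=o(h_1\tilde z,h_2\tilde z,h_3\tilde z)$. Fix $v\in X$, and put $n_i=\lfloor a_v(h_i\tilde x)\rfloor$. By (\ref{eq:beta}) again, $v$ contributes
\[
\frac12\,o\Bigl(\frac{wn_1}{m},\frac{wn_2}{m},\frac{wn_3}{m}\Bigr)
-\frac12\,o\Bigl(\frac{n_1}{m},\frac{n_2}{m},\frac{n_3}{m}\Bigr).
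\]
Both terms vanish unless the $n_i$ are distinct modulo $m$, that is, unless the points $h_ix$ lie in three different sectors at $v$.

By Lemma \ref{lem:tripod}, this happens for at most one $v$. If it happens for none, the sum is $\frac12o_0$, and we are done. If it happens for $v$, then the points $h_iz$ lie in three different arcs at $v$. So they are distinct, and $o(n_1/m,n_2/m,n_3/m)=o_0$. The sum is then $\frac12\,o(wn_1/m,wn_2/m,wn_3/m)$, which is $\pm\frac12$ because $w$ is prime to $m$.
\end{proof}

\begin{lemma}\label{lem:periph}
For every $h\in G$, we have $\Psi(h,\alpha h)=0$. Also
\[
\lim_{k\to\infty}\frac{\Psi(1,\delta^k)}{k}=dj-e.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:longi} and (\ref{eq:alpha}),
\[
\Psi(h,\alpha h)=(pj+1-eq)+u(m)=pj-eq+w=0.
\]

The element $\delta$ preserves the sector number at $v_0$. Hence it preserves the unstable prong containing $x$, and each lift of that prong adjacent to the end of $\widetilde E$ stabilized by $P$. We may assume that $\tilde x$ was chosen in such a lift. Then $\tilde x$ and $\delta^k\tilde x$ are joined by a path which projects to a segment of this prong.

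By (O1), the segment crosses each stable leaf at most once. So $|N_v(\tilde x,\delta^k\tilde x)|\le1$ for all $v$, and $\Psi(1,\delta^k)=\beta(\delta^k\tilde z-\tilde z)$. The limit is therefore $\ell_0(\delta)=dj-e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:order}]
Write $h\sim h'$ if $\Psi(h,h')=0$. In that case $hz=h'z$ by (\ref{eq:int}), so Lemma \ref{lem:defect} gives $\Psi(h,h'')=\Psi(h',h'')$ for every $h''$. Thus $\sim$ is an equivalence relation, and $\Psi$ descends to $\Omega=G/{\sim}$.

Declare $[h]<[h']$ if $\Psi(h,h')>0$. Any two distinct classes are comparable. If $[h]<[h']$ and $[h']<[h'']$, then Lemma \ref{lem:defect} gives
\[
\Psi(h,h'')\ge\Psi(h,h')+\Psi(h',h'')-\tfrac12\ge\tfrac12 .
\]
Hence $<$ is a linear order on $\Omega$, and it is preserved by the left action of $G$. By Lemma \ref{lem:periph}, $\alpha$ acts trivially, so the action descends to $\Gamma$.

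The points $z$ and $\mu z$ lie in different arcs at $v_0$. So $\Psi(1,\mu)\ne0$ by (\ref{eq:int}), and the action is non-trivial. The group of order-preserving bijections of a linearly ordered set is left-orderable. Since $Y$ is irreducible and orientable, $\Gamma$ is left-orderable by \cite[Theorem 1.1]{BRW}.

By Lemma \ref{lem:defect}, $h\mapsto\Psi(1,h)$ is a quasimorphism on $G$. Its homogenization $\ell$ is invariant under conjugation, and restricts to a homomorphism on $P$. By Lemma \ref{lem:periph}, $\ell(\alpha)=0$ and $\ell(\delta)=dj-e$.

Assume $dj\ne e$. If $\ell(\mu)=0$, then $\ell(\lambda)=0$ because $q\ne0$, and so $\ell(\delta)=0$, a contradiction. Thus $\ell(\mu)\ne0$. For every $h\in G$,
\[
\Psi(h,\mu^kh)=\Psi(1,h^{-1}\mu^kh)=k\,\ell(\mu)+O(1).
\]
If $\ell(\mu)>0$, it follows that $\mu^k[h]>[h]$ for large $k$, and hence that $\mu[h]>[h]$. If $\ell(\mu)<0$, then $\mu[h]<[h]$ for every $h$ in the same way.
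\end{proof}

\section{Proof of Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We check the hypotheses of Proposition \ref{prop:order}. Note that $0<w<m$ implies the standing assumption $m\ge2$.

(1) Take $j=1$, so that $m=dq-p$ and $w=eq-p$. Then $w>0$ because $r<e$, and $m-w=(d-e)q>0$. As $w$ is prime to $q$, we have $\gcd(w,m)=\gcd(w,d-e)=1$.

(2) Apply the proposition to the pair $(-p,-q)$, with $j=1$. Now $m=p-dq$ and $w=p-eq$. Then $w>0$ because $r>e$, and $m-w=(e-d)q>0$. Again $\gcd(w,m)=\gcd(w,d-e)=1$.

(3) Take $j=0$, so that $m=dq-p$ and $w=eq>0$. The inequality $w<m$ is equivalent to $r<d-e$. As $m$ is prime to $q$, we have $\gcd(w,m)=\gcd(e,m)=1$.
\end{proof}

In all three cases $dj\ne e$, so the last assertion of Proposition \ref{prop:order} also applies.

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Suppose that $c(K)>1/e$ or $c(K)<0$. We claim that there are arbitrarily large integers $n$ such that $\pi_1(K(n))$ is left-orderable and acts on a linearly ordered set with $\mu$ moving every point strictly up.

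If $c(K)=1/d>1/e$, use case (2) of Theorem \ref{thm:main} with $n>e$ and $n\equiv e+1\pmod{e-d}$. If $c(K)=-1/d<0$, use case (3) for the mirror image of $K$ and the slope $-n$, where $n$ is large and $n+d\equiv1\pmod e$. After reversing the order if necessary, the claim follows from Proposition \ref{prop:order}.

The claim contradicts (c) directly.

Assume (b). Then $K(n)$ has Heegaard genus at most two, and is an $L$-space for large $n$. By Li's theorem \cite{Li}, a closed, orientable, irreducible $3$-manifold of Heegaard genus two with left-orderable fundamental group has a co-orientable taut foliation. Such a manifold is not an $L$-space \cite{Bow,KR2,OS2}. This contradicts the claim.

Assume (a). Clay, Lu and Staruch \cite[Theorem 1.1]{CLS} prove that, for some positive integer $k$, a non-empty product of conjugates of $\mu^k\lambda$ is equal in $G$ to a non-empty product of conjugates of $\mu$. Take $n>k$ as in the claim. In $\pi_1(K(n))$ we have $\mu^k\lambda=\mu^{k-n}$. So the first product moves every point strictly down, while the second moves every point strictly up. This is a contradiction.
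\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
An $L$-space knot is fibered \cite{Ni1} and strongly quasipositive \cite{He}, and a positive knot is strongly quasipositive \cite{Ru}. In both cases the fibration of $K$ supports the tight contact structure on $S^3$ \cite{He}. Hence the monodromy is right-veering, and $c(K)>0$ \cite{HKM}. Now (1) follows from Theorem \ref{thm:twist}.

If $K(p/q)$ is not hyperbolic, then the slope $p/q$ meets the degeneracy locus at most twice (see \cite{Ni2}). That is, $|dq-p|\le2$. Thus $p/q\ge d-2\ge 2g-3$, which proves (2).

For (3), we have $d>e$. The slopes $e-a/q$ with $a,q>0$ and $\gcd\bigl(a,(d-e)q\bigr)=1$ are dense in $(-\infty,e)$. They are left-orderable by Theorem \ref{thm:main}(1).
\end{proof}

\end{document}
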